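\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Recognition and Density of Adjacency Graphs\\ of Convex-Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider graphs that can be realized by convex polygons in $\R^3$ with disjoint interiors, where two vertices are adjacent if their polygons share a side. We show that recognizing these graphs is $\ER$-complete. In particular, the problem is NP-hard, as conjectured by Arseneva et al.\ (2021). Some realizable graphs on $n$ vertices need integer coordinates with $2^{\Omega(n^{1/3})}$ bits.

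We also show that these graphs are almost as sparse as planar graphs unless the coordinates are very large: $n$ polygons with $B$-bit integer coordinates have at most $n\cdot B^{O(\log B)}$ adjacencies. On grids of polynomial or quasipolynomial size this is $n^{1+o(1)}$, and the exponent $1$ is optimal. The best published bound, with or without a grid, is $O(n^{5/3})$.
\end{abstract}

\section{Introduction}

Steinitz's Theorem~\cite{Steinitz} tells us exactly how the faces of a convex polyhedron can be adjacent. The resulting graphs are easy to recognize and have linearly many edges. Arseneva, Kleist, Klemz, L\"offler, Schulz, Vogtenhuber, and Wolff~\cite{AKK} asked what remains of this picture if the faces are still convex, but the surface may have any genus and a boundary. They left open how hard the graphs are to recognize, how dense they can be, and which structural properties describe them. We settle the first question, and we settle the second up to a subpolynomial factor for surfaces of moderate precision.

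\subparagraph{Our model.}
We use the model of~\cite{AKK}. A \emph{convex-polyhedral surface} is a finite set of strictly convex polygons in $\R^3$ such that any two of them are disjoint or meet in a common corner or a common side, and no side belongs to three polygons. Its \emph{adjacency graph} has a vertex for each polygon and an edge for each shared side. A graph is \emph{realizable} if it is isomorphic to such an adjacency graph. Polygons have \emph{corners} and \emph{sides}, whereas graphs have vertices and edges. The interior of a polygon is its relative interior. It meets no other polygon of the surface.

\subparagraph{Steinitz-type problems.}
The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP. Following Mn\"ev's work on order types~\cite{Mnev}, several realizability problems were shown to be $\ER$-complete, among them those for 4-polytopes~\cite{RG} and for simplicial 2-complexes in $\R^3$~\cite{AKM}. There the input prescribes a whole face structure. An adjacency graph prescribes much less: it fixes neither the order of the neighbors around a polygon nor any common corner.

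\subparagraph{Contact representations.}
If convex polygons in $\R^3$ only have to touch in corners, then every graph can be represented~\cite{Evans}. With side contacts, all planar graphs are realizable, but $K_5$ and the nonplanar 3-trees are not; see~\cite{AKK}. A construction of McMullen, Schulz, and Wills~\cite{MSW} yields all hypercubes, and hence $n$-vertex graphs with $\Omega(n\log n)$ edges. Arseneva et al.\ obtained the upper bound $O(n^{9/5})$ by excluding $K_{5,81}$. Schulz~\cite{Schulz} improved it to $O(n^{5/3})$ by excluding $K_{3,250}$. As $K_{3,3}$ is realizable, excluding a complete bipartite graph cannot give a smaller exponent.

\subparagraph{Contribution and organization.}
After collecting some tools in Section~\ref{sec:tools}, we prove in Section~\ref{sec:complexity} that deciding realizability is $\ER$-complete (Theorem~\ref{thm:er}). Thus, unless $\mathrm{NP}=\ER$, realizable graphs have no characterization by certificates that can be checked in polynomial time. The reduction also gives graphs whose integer realizations need $2^{\Omega(n^{1/3})}$ bits (Corollary~\ref{cor:bits}).

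In Section~\ref{sec:density} we prove that $n$ polygons with $B$-bit integer coordinates have at most $n\cdot B^{O(\log B)}$ adjacencies (Theorem~\ref{thm:density}). Instead of a subgraph, we exclude a path of five polygons whose lengths and angles match in a certain way. The assumption on the coordinates is needed in our proof, and the problem for arbitrary real coordinates remains open.

\section{Convex-Polyhedral Surfaces and Scaffolds}
\label{sec:tools}

In a realization, let $P_v$ be the polygon of a vertex $v$ and let $h_v$ be its plane. An edge $uv$ is \emph{flat} if $h_u=h_v$. If $uv$ is not flat, then $h_u\cap h_v$ is the line through the common side. Hence $P_v\cap h_u$ is this side, and the rest of $P_v$ lies in an open halfspace of $h_u$. Two such neighbors of $u$ \emph{agree at $u$} if they use the same halfspace. The following lemma is essentially from~\cite{AKK}.

\begin{lemma}\label{lem:triangle}
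In a realization of a triangle $uvw$, either all three edges are flat, or none is flat and $v$ and $w$ agree at $u$.
\end{lemma}

\begin{proof}
If two of the polygons are coplanar, then their plane contains two sides of the third polygon and hence all of it. Otherwise, the midpoint of the side $P_v\cap P_w$ is a common point of $P_v$ and $P_w$ outside $h_u$.
\end{proof}

To construct surfaces, we shrink every shared side to a point. (Schulz~\cite{Schulz} also passes through corner contacts in order to realize $K_{3,8}$.) Let $G$ have minimum degree at least~3. A \emph{scaffold} of $G$ consists of a plane $h_v$ for every vertex $v$ and a point $x_{uv}\in h_u\cap h_v$ for every edge $uv$. Writing $C_v$ for the convex hull of the points $x_{vw}$, we require:
\begin{itemize}
\item[(S1)] For every vertex $u$ and every neighbor $v$ of $u$, the points $x_{uw}$ with $w\ne v$ lie in one open halfspace of $h_v$.
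\item[(S2)] If $u$ and $v$ are distinct and not adjacent, then $C_u\cap C_v=\emptyset$.
\end{itemize}
By (S1), every edge $uv$ satisfies $h_u\neq h_v$ and $C_u\cap C_v=\{x_{uv}\}$, and $x_{uv}$ is a corner of $C_u$.

\begin{lemma}\label{lem:scaffold}
Every graph with a scaffold is realizable.
\end{lemma}

\begin{proof}
Replace each $x_{uv}$ by a short segment on $h_u\cap h_v$ around it, and let $P_v$ be the convex hull of the segments at $v$. If the segments are short enough, (S1) and (S2) continue to hold for them. Then nonadjacent polygons are disjoint, adjacent polygons meet exactly in their segment, and this segment is a side of both. The segments of one polygon are pairwise disjoint, so no side belongs to three polygons.
\end{proof}

Let $v$ and $w$ be neighbors of $u$. To \emph{tie $v$ and $w$ at $u$} means to add a new vertex adjacent to $u$, $v$, and $w$. By Lemma~\ref{lem:triangle}, this forces $v$ and $w$ to agree at $u$, provided that $uv$ is not flat.

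\begin{lemma}\label{lem:tie}
Suppose that, in a scaffold, $x_{uv}x_{uw}$ is a side of $C_u$, and $C_v$ and $C_w$ lie in the same closed halfspace of $h_u$. Then the scaffold extends to the graph in which $v$ and $w$ are tied at $u$. All other sides of $C_u$ remain sides.
\end{lemma}

\begin{proof}
Call the new vertex $q$. Let $z$ be an affine function with zero set $h_u$ that is nonnegative on $C_v$ and $C_w$. Let $y$ be an affine function that vanishes at $x_{uv}$ and $x_{uw}$ and is negative at the other corners of $C_u$. For small $\eta>0$, the function $f=z-\eta y$ is positive at all corners of $C_u$, $C_v$, and $C_w$ except $x_{uv}$ and $x_{uw}$.

The plane $f=0$ meets $h_u$ in the line $x_{uv}x_{uw}$, which is not contained in $h_v$. Hence it meets $h_v$ in a line through $x_{uv}$ that is not contained in $h_u$. On this line pick a point $x_{qv}$ with $z>0$ very close to $x_{uv}$. Pick $x_{qw}$ in the same way, and let $x_{qu}$ be the midpoint of $x_{uv}x_{uw}$. Finally, let $h_q$ be the plane $f=-\eta'$ for a tiny $\eta'>0$, and move the three new points slightly, within $h_v$, $h_w$, and $h_u$, onto $h_q$.

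We check (S1). All old corners of $C_u$, $C_v$, and $C_w$ satisfy $f>-\eta'$. The point $x_{qu}$ is in the correct open halfspace of every old neighbor of $u$, because the midpoint is. The point $x_{qv}$ is in the correct open halfspace of $h_u$ because $z>0$, and of every other old neighbor of $v$ because $x_{uv}$ is. The same holds for $x_{qw}$. At $q$, the points $x_{qv}$ and $x_{qw}$ both have $z>0$, and $x_{qu}$ and $x_{qw}$ both lie in the open halfspace of $h_v$ that contains $x_{uw}$. The edge $qw$ is symmetric.

For (S2), note that the old polygons grow arbitrarily little. Moreover, $C_q$ is arbitrarily close to the segment $x_{uv}x_{uw}$, which meets only $C_u$, $C_v$, and $C_w$.
\end{proof}

\section{The Complexity of Recognition}
\label{sec:complexity}

\begin{theorem}\label{thm:er}
It is $\ER$-complete to decide whether a given graph is the adjacency graph of a convex-polyhedral surface in $\R^3$.
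\end{theorem}

Call a matrix $M$ with entries in $\{+,-\}$ \emph{representable} if there are nonconstant affine functions $g_i$ on $\R^3$ and points $q_j\in\R^3$ such that $g_i(q_j)$ has sign $M_{ij}$ for all $i$ and $j$. Deciding this is the same as recognizing the hypergraphs defined by points and halfspaces in $\R^3$. That problem is $\ER$-complete by a result of Tanenbaum, Goodrich, and Scheinerman~\cite{TGS}; see~\cite[Theorem~1]{BEK}.

We represent each $g_i$ by the plane of a polygon and each $q_j$ by an interior point of a polygon. We need two gadgets. A \emph{needle} keeps a distant polygon in a halfspace, and a \emph{switch} provides two neighbors of a polygon that lie in opposite halfspaces.

\subsection{Needles}

A \emph{needle} between two nonadjacent vertices $u$ and $v$ is a triangle $w_1w_2w_3$ whose vertices are all adjacent to both $u$ and $v$.

\begin{lemma}\label{lem:needle}
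In a realization of a needle without flat edges, the interior of $P_v$ lies in the open halfspace of $h_u$ that is used by $w_1$, $w_2$, and $w_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangle}, at each of the five vertices $y$ all its neighbors among the five agree. So we can choose an affine function $f_y$ with zero set $h_y$ that is nonnegative on the polygons of these neighbors. Five affine functions on $\R^3$ satisfy a nontrivial relation $\sum_y\lambda_yf_y=0$.

Consider one of the nine edges. At the midpoint of its side, the functions of its two ends vanish. The other three functions are positive there, since each of the other vertices is adjacent to an end of the edge. Their three coefficients are not all zero, since the edge is not flat. Hence these coefficients include a positive and a negative one. This applies to every triple of vertices except $\{w_1,w_2,w_3\}$.

We may assume that at least three coefficients are nonnegative. By the above, these are exactly the coefficients of $w_1,w_2,w_3$. So $\lambda_u,\lambda_v<0$, and the triple $\{u,v,w_1\}$ shows that $\lambda_{w_1}>0$. At an interior point of $P_v$ we have $f_v=0$ and $f_{w_1},f_{w_2},f_{w_3}>0$. The relation now gives $f_u>0$.
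\end{proof}

\subsection{Switches}

The \emph{switch} is the graph with vertices $u,a,b,c,d,r,s$ that is the union of the triangles
\[
uab,\quad abr,\quad abs,\quad ars,\quad brs,\quad crs,\quad cdr,\quad ucd .
\]
Consecutive triangles in this list share an edge. The next proof uses the convex-position argument that Arseneva et al.~\cite{AKK} apply to complete bipartite graphs.

\begin{lemma}\label{lem:switch}
In every realization of the switch, no edge is flat, and $b$ and $d$ do not agree at~$u$.
\end{lemma}

\begin{proof}
The switch contains a $K_{3,3}$ with classes $\{u,r,s\}$ and $\{a,b,c\}$. In each of these six polygons, the midpoints of its three sides that belong to the $K_{3,3}$ span a triangle. Joining the centroid of each triangle to its corners gives a drawing of $K_{3,3}$ without crossings. If some edge of the switch were flat, then by Lemma~\ref{lem:triangle} all would be, and the drawing would lie in a plane. So no edge is flat.

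By Lemma~\ref{lem:triangle} and the list of triangles, $a,b,c$ agree at $r$ and at $s$, and $u,r,s$ agree at each of $a$, $b$, and $c$. At $u$, the vertex $a$ agrees with $b$, and $c$ agrees with $d$. Suppose that $b$ and $d$ agree at $u$. Then each of the six planes has all nine midpoints in one closed halfspace. Hence the drawing lies on the boundary of their convex hull, which is a three-dimensional polytope. This contradicts the nonplanarity of $K_{3,3}$.
\end{proof}

We need a scaffold of the switch that leaves room for many more neighbors of $u$. In coordinates $(X,Y,Z)$, let $\Gamma$ be the circular arc given by $(X+2)^2+Y^2=8$, $Z=0$, and $X<0$. Its ends are $(0,\pm2,0)$.

\begin{lemma}\label{lem:switchscaffold}
The switch has a scaffold with the following properties.
\begin{itemize}
\item[(a)] The plane $h_u$ is $Z=0$, and we have $Z\ge0$ on $C_b$ and $Z\le 0$ on $C_d$.
\item[(b)] We have $x_{ub}=(0,-2,0)$ and $x_{ud}=(0,2,0)$. All other points have $X>0$, and $|Y|\le 2-X$ on $C_u$.
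\item[(c)] For every neighbor $w$ of $u$, the arc $\Gamma$ and the interior of $C_u$ lie in the same open halfspace of $h_w$. No tangent of $\Gamma$ meets $C_u$.
\end{itemize}
\end{lemma}

\begin{proof}
We start in coordinates $(x,y,z)$. Let $h_u$ be the plane $z=0$, and let the other planes be the zero sets of
\begin{align*}
f_a&=x-z+5, & f_b&=5-y, & f_c&=z-x+5,\\
f_d&=z-x-y+6, & f_r&=x-y+6, & f_s&=8y-x+8 .
\end{align*}
Table~\ref{tab:switch} lists the points. Each $f_w$ vanishes at the points of $w$ and is positive at all others. This gives (S2), and it gives (S1) for all planes except $h_u$. Apart from their points in $h_u$, the points of $a$ and $b$ have $z>0$, and those of $c$ and $d$ have $z<0$. So we have a scaffold.

\begin{table}[ht]
\centering
\caption{A scaffold of the switch. The last column is $F=f_b+2f_d-2$.}
\label{tab:switch}
\smallskip
\begin{tabular}{llrrrrrrr}
\toprule
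edge & point & $f_a$ & $f_b$ & $f_c$ & $f_d$ & $f_r$ & $f_s$ & $F$\\
\midrule
$ua$ & $(-5,0,0)$   & 0 & 5 & 10 & 11 & 1 & 13 & 25\\
$ub$ & $(0,5,0)$    & 5 & 0 & 5 & 1 & 1 & 48 & 0\\
$uc$ & $(5,0,0)$    & 10 & 5 & 0 & 1 & 11 & 3 & 5\\
$ud$ & $(3,3,0)$    & 8 & 2 & 2 & 0 & 6 & 29 & 0\\
$ab$ & $(0,5,5)$    & 0 & 0 & 10 & 6 & 1 & 48 & 10\\
$ar$ & $(-2,4,3)$   & 0 & 1 & 10 & 7 & 0 & 42 & 13\\
$as$ & $(0,-1,5)$   & 0 & 6 & 10 & 12 & 7 & 0 & 28\\
$br$ & $(-1,5,1)$   & 3 & 0 & 7 & 3 & 0 & 49 & 4\\
$bs$ & $(48,5,49)$  & 4 & 0 & 6 & 2 & 49 & 0 & 2\\
$rs$ & $(-8,-2,-8)$ & 5 & 7 & 5 & 8 & 0 & 0 & 21\\
$cr$ & $(-6,0,-11)$ & 10 & 5 & 0 & 1 & 0 & 14 & 5\\
$cs$ & $(0,-1,-5)$  & 10 & 6 & 0 & 2 & 7 & 0 & 8\\
$cd$ & $(0,1,-5)$   & 10 & 4 & 0 & 0 & 5 & 16 & 2\\
$dr$ & $(-4,2,-8)$  & 9 & 3 & 1 & 0 & 0 & 28 & 1\\
\bottomrule
\end{tabular}
\end{table}

Let $F=f_b+2f_d-2$ and apply the projective transformation
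\[
(X,Y,Z)=\frac{1}{F+1}\,(F,\ f_b-2f_d,\ z).
\]
As $F\ge0$ at all points of the table, the image is again a scaffold. The halfspaces $f_b\ge0$ and $f_d\ge 0$ become $2-X+Y\ge0$ and $2-X-Y\ge0$. This gives (a) and (b).

The circle of $\Gamma$ touches the lines $Y=\pm(2-X)$ at $(0,\pm2,0)$, so $|Y|<2-X$ on $\Gamma$. The preimage of $\Gamma$ therefore satisfies $z=0$, $f_b>0$, $f_d>0$, and $-1<F<0$. It lies in the triangle with corners $(0,5,0)$, $(3,3,0)$, and $(1,5,0)$, on which $f_a$ and $f_c$ are positive. This proves the first part of (c). The tangent at $(X_0,Y_0,0)\in\Gamma$ is given by $(X_0+2)(X+2)+Y_0Y=8$. The left-hand side is less than $8$ at $(0,\pm2,0)$ and at $(2,0,0)$. By (b), it is less than $8$ on $C_u$.
\end{proof}

\subsection{The Reduction}

Given a sign matrix $M$, we build a graph $G_M$. For each row $i$ we take a switch with vertices $u_i,a_i,b_i,\dots$, and for each column $j$ a vertex $v_j$. For each pair $(i,j)$ we add a needle $w_1^{ij}w_2^{ij}w_3^{ij}$ between $u_i$ and $v_j$. For each row $i$ we form two sequences, both ordered by $j$:
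\begin{itemize}
\item $b_i$, followed by the vertices $w_1^{ij}$ with $M_{ij}=+$;
\item $d_i$, followed by the vertices $w_3^{ij}$ with $M_{ij}=-$.
\end{itemize}
We tie every two consecutive members of these sequences at $u_i$. The size of $G_M$ is linear in the number of entries of $M$.

\begin{lemma}\label{lem:sound}
If $G_M$ is realizable, then $M$ is representable. Any interior points of the polygons $P_{v_j}$ can serve as the points $q_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch}, no edge of a switch is flat. By Lemma~\ref{lem:triangle}, this spreads through the ties to all needles. Let $g_i$ have zero set $h_{u_i}$ and be nonnegative on $P_{b_i}$. By Lemma~\ref{lem:switch}, it is nonpositive on $P_{d_i}$. The ties make the needle $(i,j)$ agree at $u_i$ with $b_i$ if $M_{ij}=+$, and with $d_i$ if $M_{ij}=-$. By Lemma~\ref{lem:needle}, the function $g_i$ has sign $M_{ij}$ on the interior of $P_{v_j}$.
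\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ is representable, then $G_M$ is realizable.
\end{lemma}

\begin{proof}
We construct a scaffold that depends on a small $\eps>0$. As $\eps\to0$, the switches and the polygons of the vertices $v_j$ shrink to points, and the needles shrink to segments. The ties are added last.

\smallskip\noindent\textbf{Step 1: Rows and columns.}
Let $(g_i)$ and $(q_j)$ represent $M$. On each plane $g_i=0$ choose a point $o_i$ outside the convex hull of the points $q_j$. After a perturbation, any four of the points $o_i,q_j$ are affinely independent. Then the segments $o_iq_j$ meet only in common endpoints.

For each $i$ there are affine coordinates $(X,Y,Z)$ with origin $o_i$ such that $Z=g_i$ and all $q_j$ have $X<0$. In these coordinates we place the scaffold of Lemma~\ref{lem:switchscaffold}, scaled by $\eps$. Its copy of $\Gamma$ has the form $o_i+\eps\Gamma_i$ for a fixed elliptic arc $\Gamma_i$.

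For each $j$ let $h_{v_j}$ be a plane through $q_j$ that contains no $o_i$. Let $q_j+\eps D_j$ be the disk of radius $\eps$ around $q_j$ in this plane.

\smallskip\noindent\textbf{Step 2: Choosing the contacts.}
Let $I_1,I_2,I_3$ be short subarcs of $\Gamma$ around the points whose outer normals have directions $300^\circ$, $180^\circ$, and $60^\circ$. They appear in this order from $x_{ub}$ to $x_{ud}$. Any three outer normals, one from each subarc, have a linear dependence with positive coefficients. We use the same names for the corresponding subarcs of $\Gamma_i$.

Consider the needle $(i,j)$ and put $p=q_j-o_i$. This vector is parallel neither to $h_{u_i}$ nor to $h_{v_j}$. For $y\in\Gamma_i$, let $\nu_y$ be a nonzero linear function that vanishes at $p$ and attains its maximum over the ellipse of $\Gamma_i$ at $y$. It is unique up to a positive factor. Let $y^*$ be the point where $\nu_y$ attains its maximum over $D_j$. The map $y\mapsto y^*$ is injective.

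For every needle we choose points $y_\kappa\in I_\kappa$, $\kappa=1,2,3$, with the following properties.
\begin{itemize}
\item[(i)] Along $\Gamma_i$, the points $y_1$ of the needles with $M_{ij}=+$ come first, in the order of $j$. In the opposite direction, the points $y_3$ of the needles with $M_{ij}=-$ come first, in the order of $j$.
\item[(ii)] The rays $y_\kappa+\R_{\ge0}\,p$ of different needles in the same row are disjoint. So are the rays $y_\kappa^*-\R_{\ge0}\,p$ of different needles in the same column.
\end{itemize}
For (i), we reserve a separate subarc for each point. For (ii), we choose the points one at a time. The ray from $y$ in direction $p$ can meet an earlier ray from $y'$ in direction $p'$ only if $y$ lies in the plane $y'+\operatorname{span}(p,p')$. This plane meets the ellipse in at most two points. The same argument applies to $y^*$, so only finitely many choices are excluded.

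\smallskip\noindent\textbf{Step 3: Needles.}
Fix a needle $(i,j)$ and take $o_i$ as the origin. Let $t=g_i/g_i(q_j)$, and scale the functions $\nu_\kappa=\nu_{y_\kappa}$ by positive factors so that $\nu_1+\nu_2+\nu_3=0$. The plane of $w_\kappa$ is the zero set of
\[
f_\kappa=\eps\,\nu_\kappa(y_\kappa)-\nu_\kappa+\tau_\kappa t,
\]
where $\tau_\kappa$ is the least number for which $f_\kappa\ge0$ on $q_j+\eps D_j$. On this disk we have $\nu_\kappa=O(\eps)$ and $t=1+O(\eps)$, so $\tau_\kappa=O(\eps)$. The plane touches $\eps\Gamma_i$ at $\eps y_\kappa$, and it touches the disk at a single point $q_j+\eps(y_\kappa^*+o(1))$. We assign these two points to the edges $u_iw_\kappa$ and $v_jw_\kappa$.

The sum $f_1+f_2+f_3$ is an affine function of $t$ alone. It is positive on $\eps\Gamma_i$, where $t=0$, and at $q_j$, where $t=1$. Hence the inequalities $f_1,f_2,f_3\ge0$ cut a nondegenerate triangle out of the plane $t=1/2$. We assign its corners to the edges $w_1w_2$, $w_1w_3$, and $w_2w_3$. They are within distance $O(\eps)$ of the midpoint of $o_iq_j$.

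\smallskip\noindent\textbf{Step 4: Condition (S1).}
Let $\eps$ be small. At $u_i$, the needles touch the arc in distinct points, so (S1) follows from Lemma~\ref{lem:switchscaffold}(c). At $v_j$, they touch a circle in distinct points, since the limits $y_\kappa^*$ are distinct. Now consider the four points of $w_1$; the vertices $w_2$ and $w_3$ are symmetric. The three points not assigned to $u_iw_1$ have $t>0$. The three points not assigned to $v_jw_1$ lie in the open halfspace of $h_{v_j}$ that contains $o_i$. For $\kappa=2,3$, the three points not assigned to $w_1w_\kappa$ have $f_\kappa>0$.

\smallskip\noindent\textbf{Step 5: Condition (S2).}
For small $\eps$ we only need to consider nonadjacent polygons whose limiting points or segments meet. There are three cases.

First, consider two polygons of one switch. Only $C_{u_i}$ has changed. Its new corners satisfy $X<0$ and, in unscaled coordinates, $|Y|\le2-X$. So its part in $X\ge0$, where the rest of the switch lies, is the same as before.

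Second, a polygon of a needle in row $i$ lies in $X<0$. It therefore avoids all polygons of the $i$-th switch except $C_{u_i}$.

Third, consider polygons of two different needles in row $i$, with directions $p$ and $p'$ and corners $o_i+\eps y$ and $o_i+\eps y'$. Suppose that they intersect for arbitrarily small $\eps$. After scaling by $1/\eps$ we obtain $y+\sigma p_\eps=y'+\sigma'p'_\eps$ with $\sigma,\sigma'\ge0$, $p_\eps\to p$, and $p'_\eps\to p'$. Since $p$ and $p'$ are linearly independent, $\sigma$ and $\sigma'$ stay bounded. In the limit the two rays meet, which contradicts (ii). Two needles in the same column are handled in the same way.

\smallskip\noindent\textbf{Step 6: Ties.}
By (i), consecutive members of the two sequences of row $i$ touch $C_{u_i}$ in consecutive corners. The polygons of the first sequence lie in $g_i\ge0$, and those of the second in $g_i\le0$. We add the ties one by one with Lemma~\ref{lem:tie} and apply Lemma~\ref{lem:scaffold}.
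\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Hardness follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}. For membership, replace each polygon of a realization by the convex hull of its shared sides and any three of its corners. This is again a realization, and its number of corners is linear in the size of the graph. Given their coordinates, a real RAM can check the realization in polynomial time. Problems with such a verification algorithm lie in $\ER$~\cite{EHM}.
\end{proof}

\begin{corollary}\label{cor:bits}
For infinitely many $n$ there is a realizable graph on $n$ vertices such that every realization with integer coordinates has a coordinate with $2^{\Omega(n^{1/3})}$ bits.
\end{corollary}

\begin{proof}
Goodman, Pollack, and Sturmfels~\cite{GPS} constructed planar sets $S$ of $k$ points in general position such that every integer point set with the same order type needs $2^{\Omega(k)}$ bits. Let $M$ have a column for each point of $S$ and an extra column~$0$. For each of the $O(k^2)$ vectors in $\{+,-\}^S$ given by an affine function, let $M$ have two rows, one with each sign in column~$0$. We can represent $M$ by placing $q_0$ off the plane of $S$. So $G_M$ is realizable, and it has $n=O(k^3)$ vertices.

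Take a realization with $B$-bit coordinates and let $q_j$ be the centroid of three corners of $P_{v_j}$. By Lemma~\ref{lem:sound}, these points represent $M$. For each pair of rows, some convex combination of their functions vanishes at $q_0$. Hence linear functions produce all the above sign vectors on the vectors $q_j-q_0$, $j\ne0$. In particular, some linear function is positive on all these vectors, and by Cramer's rule it can be chosen with $O(B)$ bits.

Central projection now gives a planar point set with rational coordinates of $O(B)$ bits that has all sign vectors of $S$. Any four of its points thus have the same unique Radon partition as in $S$. So it has the order type of $S$, up to reflection. Clearing denominators gives integers with $O(kB)$ bits, and hence $B=2^{\Omega(k)}$.
\end{proof}

\section{Bounds on the Density}
\label{sec:density}

Bounded precision is known to limit the complexity of other three-dimensional structures, such as Delaunay triangulations~\cite{Erickson}. For convex-polyhedral surfaces it brings the density down to almost linear.

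\begin{theorem}\label{thm:density}
Let $B\ge2$. A convex-polyhedral surface with $n$ polygons whose corners have integer coordinates of absolute value at most $2^B$ has at most $n\cdot B^{O(\log B)}$ adjacencies. In particular, it has at most $n^{1+o(1)}$ adjacencies if $B=2^{o(\sqrt{\log n})}$.
\end{theorem}

Our plan is as follows. In a dense surface we find many \emph{books}: groups of polygons, the \emph{pages}, that touch a common polygon at almost the same place. Similar pages of a book avoid each other only if they fan out around almost the same line. We then find a page in two books, and a further page in each of these books, such that the two further pages must cross.

\subsection{Pages and Books}

The polygons in any one plane form a planar graph, so at most $3n$ edges are flat. We call the other edges \emph{contacts}, and we denote their number by $m$.

We choose coordinates $(t,y,z)$ such that $t$ is not constant on any shared side and no polygon is parallel to the $z$-axis. A linear map with integer entries polynomial in $n$ achieves this. Since $n\le2^{O(B)}$, the new coordinates have $O(B)$ bits. All lengths, slopes, and differences of slopes that we compare below are rational functions of bounded complexity in these coordinates. Unless they vanish, their absolute values lie between $2^{-O(B)}$ and $2^{O(B)}$. For every fixed $\rho>1$ we can thus divide them into $O(B)$ \emph{$\rho$-classes} such that the numbers in one class have the same sign and agree up to a factor of $\rho$.

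We call $t$ the \emph{time} and project along the $z$-axis. The plane of a polygon $P$ is the graph of an affine function $z_P(t,y)$. Its coefficient of $y$ is the \emph{tilt} $s_P$. For a contact $e$, let $(t_e,y_e)$ be the projected midpoint of its side, let $v_e$ be the slope of the projected side, and put
\[
L_e=y-y_e-v_e(t-t_e).
\]
If $e$ joins the polygons $P$ and $R$, then $s_P\neq s_R$ and
\begin{equation}\label{eq:contact}
z_P-z_R=(s_P-s_R)\,L_e .
\end{equation}
The projection of each polygon has a lower and an upper \emph{chain}, and every contact lies on two chains. By convexity, distinct contacts $e,e'$ on one chain have distinct times and slopes, and
\begin{equation}\label{eq:chain}
L_e-L_{e'}=(v_{e'}-v_e)(t-\tau)\quad\text{for some $\tau$ between $t_e$ and $t_{e'}$.}
\end{equation}
In this section, $\eps\le1/50$ is a small absolute constant, determined in Lemma~\ref{lem:forbidden}, and $K=2/\eps$.

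\begin{lemma}\label{lem:books}
Let $D\ge2$ and $m\ge4nD$. Possibly after reflecting $y$, we can choose a number $\delta>0$, a set $E$ of contacts, and a partition of $E$ into \emph{books}, and we can name the two polygons of each $e\in E$ its \emph{page} and its \emph{spine}, such that the following holds.
\begin{itemize}
\item[(a)] Every $e\in E$ lies on the lower chain of its page. The times of contacts in $E$ with the same page differ by at least $K\delta$.
\item[(b)] The contacts of a book have the same spine and lie on the same chain of it. Their times differ by at most $\delta$.
\item[(c)] We have $|E|=\Omega(m/(BD))$, and there are $O(B|E|/D)$ books.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation, all times are nonnegative multiples of $1/2$. A \emph{window} is an interval $[i\delta,(i+1)\delta)$, where $i$ is an integer and $\delta\ge1/2$ is a power of two. It is \emph{crowded} for a chain if it contains the times of at least $D$ contacts of this chain. No window of length $1/2$ is crowded. At most $2nD\le m/2$ contacts lie on a chain with fewer than $D$ contacts. For every other contact, take the least $\delta$ for which its window is crowded for one of its two chains. Call the polygon of that chain its spine and the other polygon its page.

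There are $O(B)$ values of $\delta$. So, up to reflection, there is a set $E_0$ of at least $m/(C_0B)$ contacts that have the same $\delta$ and lie on the lower chains of their pages, where $C_0$ is a constant. Group them into books by their window and the chain of their spine. As these windows are crowded, there are at most $2m/D$ books.

Say that two contacts in $E_0$ \emph{conflict} if they have the same page and their times differ by less than $K\delta$. By the minimality of $\delta$, a window of length $\delta/2$ contains fewer than $D$ contacts of $E_0$ with a given page. Hence each contact has at most $5KD$ conflicts. Conflicting contacts lie in different books, since two polygons share at most one side.

Select each book independently with probability $p=1/(10KD)$. Let $E$ consist of the contacts in selected books that conflict with no contact in a selected book, and let $N$ be the number of selected books. Each contact of $E_0$ lies in $E$ with probability at least $p/2$. So the expectation of $|E|-DN/(8C_0B)$ is at least $pm/(4C_0B)$. An outcome that reaches this value satisfies~(c).
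\end{proof}

From now on, the contacts \emph{of a page} $P$ are the contacts in $E$ whose page is $P$. Their projected midpoints, in the order of time, form a convex polygonal line. All but the first and the last are \emph{inner} contacts. The \emph{bend} $\theta(e)>0$ of an inner contact $e$ is the amount by which the slope of the polygonal line increases at $e$. If $e$ has page $P$ and spine $R$, we put $\alpha(e)=s_P-s_R$. We divide the inner contacts of each book into $O(B^2)$ \emph{bundles} according to the $1.1$-classes of $\theta$ and $\alpha$.

\begin{lemma}\label{lem:fan}
Let $e$ and $e'$ be distinct contacts of a bundle, with pages $P$ and $P'$, and let $c=s_{P'}-s_P$. Then $c\ne0$, and at every point $(t,y)$ we have
\[
|L_{e'}-L_e|\le\theta(e)\,(|t-t_e|+\delta)
\quad\text{and}\quad
|z_{P'}-z_P-cL_e|\le5|c|\,\theta(e)\,(|t-t_e|+\delta).
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta(e)$, $\alpha=\alpha(e)$, and $\alpha'=\alpha(e')$. At the times $t_e\pm K\delta$, the polygonal line of $P$ has two nonnegative values of $L_e$ with sum $K\delta\theta$. These two points and $(t_e,y_e)$ span a triangle in the projection of $P$. As $K\ge100$, the interior of this triangle contains all points with
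\begin{equation}\label{eq:box}
|t-t_e|\le2\delta\quad\text{and}\quad 3\delta\theta\le L_e\le10\delta\theta .
\end{equation}
The analogous statement holds for $P'$.

By \eqref{eq:contact} and \eqref{eq:chain}, applied to the spine,
\[
z_{P'}-z_P=\alpha'L_{e'}-\alpha L_e=cL_e-\gamma\,(t-\tau),
\qquad\text{where }\gamma=\alpha'(v_{e'}-v_e)\ne0 .
\]
Suppose that $|\gamma|>5|c|\theta$. Then $z_{P'}=z_P$ at a point with $L_e=5\delta\theta$ and $|t-\tau|<\delta$. There we have $L_{e'}=\alpha L_e/\alpha'$, which lies between $4\delta\theta(e')$ and $7\delta\theta(e')$. So the point satisfies \eqref{eq:box} for both $e$ and $e'$, and the interiors of $P$ and $P'$ meet. This is impossible.

Hence $0<|\gamma|\le5|c|\theta$. Since $|c|=|\alpha'-\alpha|\le|\alpha'|/10$, we also get $|v_{e'}-v_e|\le\theta$. Both estimates now follow from $|t-\tau|\le|t-t_e|+\delta$.
\end{proof}

\subsection{Arches}

Let $e_1$ and $e_2$ be inner contacts of one page with $\xi=t_{e_2}-t_{e_1}>0$. Their \emph{chord} is the segment between their projected midpoints. If $w$ is its slope, we call $\varphi_1=w-v_{e_1}$ and $\varphi_2=v_{e_2}-w$ the \emph{angles} of the pair, and we call $\xi$ its \emph{length}. The pair $(e_1,e_2)$ is an \emph{arch} if
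\begin{itemize}
\item[(A1)] $\theta(e_1)\le\eps\varphi_1$ and $\theta(e_2)\le\eps\varphi_2$, and
\item[(A2)] the page has a contact at time at most $t_{e_1}-\xi$ and one at time at least $t_{e_2}+\xi$.
\end{itemize}
By (A2), the projected page has points at the times $t_{e_1}-\xi$ and $t_{e_2}+\xi$. By convexity, they lie at least $\varphi_1\xi$ and $\varphi_2\xi$, respectively, above the line of the chord. Consequently:
\begin{itemize}
\item[(A3)] The projected page contains every point that lies vertically above the chord, at distance at most $(\varphi_1+\varphi_2)\xi/3$.
\end{itemize}

\begin{lemma}\label{lem:arch}
There is a constant $C_1$ such that any $C_1B^3$ inner contacts of one page include two that form an arch.
\end{lemma}

\begin{proof}
Keep the contacts whose bends lie in the most frequent $2$-class. Divide them into consecutive blocks of $J=\lceil6/\eps\rceil+1$ contacts. Keep the blocks whose durations lie in the most frequent $2$-class, and group them into consecutive pairs. This gives $\Omega(C_1B)$ pairs of blocks, which span disjoint time intervals.

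For such a pair, let $e_1$ be the first contact of the first block and $e_2$ the last contact of the second. The slope of their chord is the time average of the slopes of the polygonal line between them. All these slopes exceed $v_{e_1}$. After the first block they exceed it by at least $(J-1)\theta(e_1)/2$, and this part takes at least a third of the time. Hence $\varphi_1\ge(J-1)\theta(e_1)/6\ge\theta(e_1)/\eps$. The bound on $\varphi_2$ is symmetric, so (A1) holds.

Let $t_0$ be the time of the first contact of the page. If (A2) fails on the left, then $t_{e_2}-t_0>2(t_{e_1}-t_0)>0$. This can happen for only $O(B)$ disjoint intervals. The same is true on the right. If $C_1$ is large, some pair satisfies (A2).
\end{proof}

\begin{lemma}\label{lem:forbidden}
Let $(e_1,e_2)$ be an arch of a page $P$, with length $\xi$ and angles $\varphi_1,\varphi_2$. For $i=1,2$, let $e_i'\ne e_i$ be a contact in the bundle of $e_i$, let $P_i$ be its page, and let $c_i=s_{P_i}-s_P$. If $\eps$ is small enough, the following conditions cannot all hold.
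\begin{itemize}
\item[(a)] The contact $e_1'$ is the left end of an arch and $e_2'$ is the right end of an arch. The length and the two angles of each of these arches agree with $\xi,\varphi_1,\varphi_2$ up to a factor of $1+\eps$.
\item[(b)] For some $i$ with $\varphi_i=\min\{\varphi_1,\varphi_2\}$, the arch at $e_i'$ has length at least $\xi$.
\item[(c)] We have $1/10\le c_1/c_2\le10$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that they hold. In this proof, the constants hidden in the $O$-notation do not depend on $\eps$. By reversing time, we may assume that $i=1$ in (b). The hypotheses and Lemma~\ref{lem:fan} are unaffected by translations, by positive scalings of $t$ and $y$, and by adding a multiple of $t$ to $y$. So we may assume that the chord of $(e_1,e_2)$ runs from $(0,0)$ to $(1,0)$, that $\varphi_2=1$, and that $\varphi_1=\mu\le1$. Then
\[
L_{e_1}=y+\mu t,\qquad L_{e_2}=y+1-t,\qquad\theta(e_1)\le\eps\mu,\qquad\theta(e_2)\le\eps .
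\]

We first bound $\delta$. The contact of $P$ that precedes $e_2$ has time $1-g$ with $K\delta\le g\le1$. At its midpoint we have $L_{e_1}\ge0$ and $L_{e_2}\le\theta(e_2)g\le\eps g$, while $L_{e_2}-L_{e_1}\ge g-\mu$. Thus $\mu\ge(1-\eps)K\delta$, which gives $\delta\le\eps\mu$.

Next we locate the other two chords for $0\le t\le1$. The chord at $e_1'$ satisfies $L_{e_1'}=(1+O(\eps))\,\mu\,(t-t_{e_1'})$. By Lemma~\ref{lem:fan}, it has $y=O(\eps\mu)$. By (b), it covers the times from $\delta$ to $1-\delta$. The chord at $e_2'$ satisfies $L_{e_2'}=(1+O(\eps))(t_{e_2'}-t)$, so it has $y=O(\eps(1-t)+\delta)$. It covers the times from $2\eps$ to $1-\delta$. By (A3), both projected pages extend at least $1/4$ above their chords. Hence, for a large absolute constant $C$ and small $\eps$, the two points
\[
q_1=(3\eps,\ C\eps)\quad\text{and}\quad q_2=(1-2\delta,\ C\eps\mu)
\]
are interior to the projections of both $P_1$ and $P_2$.

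At $q_1$ we have $L_{e_1}=O(\eps)$ and $L_{e_2}=1+O(\eps)$. At $q_2$ we have $L_{e_1}=\mu(1+O(\eps))$ and $L_{e_2}=O(\eps\mu)$. By Lemma~\ref{lem:fan},
\[
z_{P_1}-z_{P_2}=c_1\bigl(L_{e_1}+O(\eps\mu)\bigr)-c_2\bigl(L_{e_2}+O(\eps(1-t+\delta))\bigr).
\]
By (c), this equals $-c_2(1+O(\eps))$ at $q_1$ and $c_1\mu(1+O(\eps))$ at $q_2$. For small $\eps$, these values have opposite signs. So $P_1\ne P_2$, and their interiors meet above a point of the segment $q_1q_2$. This is a contradiction.
\end{proof}

\subsection{Counting}

We have to arrange condition (c) of Lemma~\ref{lem:forbidden} before we know the arch. We therefore keep several scales of tilt differences available. A \emph{Cantor tree} of depth $0$ is a single number. A Cantor tree of depth $k$ is the union of two Cantor trees of depth $k-1$, its \emph{children}, that are separated by a gap of at least a fifth of the diameter of the union. We view it as a complete binary tree with $2^k$ leaves.

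\begin{lemma}\label{lem:cantor}
There is a constant $C_2$ such that, for every $k$, any $(C_2B)^k$ distinct tilts contain a Cantor tree of depth $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Divide the sorted tilts into $C_2B$ consecutive groups of equal size, and find a Cantor tree of depth $k-1$ in each. Three of these trees have diameters that agree up to a factor of~2. The gap between the outer two is at least the diameter of the middle one, so the outer two form a Cantor tree of depth $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $k=\lceil C_3\log B\rceil$ and $D=B^{C_4k}$, where $C_3$ and $C_4$ are large constants. If $m<4nD$, we are done. Otherwise we apply Lemma~\ref{lem:books}. Since $m=O(BD|E|)$, it suffices to show that $|E|\le n\cdot B^{O(k)}$. We may assume that $|E|\ge8n$.

By Lemma~\ref{lem:fan}, the pages of a bundle have distinct tilts, and we identify its contacts with these tilts. From each bundle we remove Cantor trees of depth $k$ for as long as possible. There are $O(B^3|E|/D)$ bundles. By Lemma~\ref{lem:cantor} and the choice of $D$, at most $|E|/4$ inner contacts are left over. At most $2n\le|E|/4$ contacts are not inner. So at least $|E|/2$ contacts are leaves of the removed trees.

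The \emph{shape} of an end of an arch records whether it is the left or the right end, together with the $(1+\eps)$-classes of the length and the two angles. There are $O(B^3)$ shapes. For a shape $\lambda$ and a contact $e$, let $\xi_\lambda(e)$ be the largest length of an arch in which $e$ is an end of shape $\lambda$. If there is no such arch, put $\xi_\lambda(e)=0$.

On each of the $k$ levels of its tree, a leaf $e$ lies in one child of an ancestor. We call the other child its \emph{sibling} on this level. Suppose that $\xi_\lambda(e)>0$. A level is \emph{matched} for $(e,\lambda)$ if the sibling contains a leaf $e'$ with $\xi_\lambda(e')>0$. It is \emph{dominated} if the sibling contains a leaf $e'$ with $\xi_\lambda(e')\ge\xi_\lambda(e)$. We call $e$ \emph{good} if, for every $\lambda$ with $\xi_\lambda(e)>0$, more than $0.7k$ levels are matched and more than $0.4k$ levels are dominated.

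We claim that at least half of the leaves of each tree are good. Fix a shape $\lambda$ that occurs in the tree. Walk down from the root, always choosing uniformly among the children on which $\xi_\lambda$ is not identically zero. A leaf with $j$ matched levels is reached with probability $2^{-j}$. So at most $2^{0.7k}$ leaves have too few matched levels. (This is Kraft's inequality.) Next, at every node mark one child on which the maximum of $\xi_\lambda$ is largest. If a level is not dominated for a leaf, then the leaf lies in the marked child on that level. By Hoeffding's inequality for $k$ fair coins, at most $e^{-k/50}2^k$ leaves lie in the marked child on $0.6k$ or more levels. Summing both bounds over the $O(B^3)$ shapes proves the claim for large $C_3$. Hence at least $|E|/4$ contacts are good.

The \emph{type} of a leaf records, for each of its $k$ ancestors, the $2$-class of the ancestor's diameter and whether the leaf lies in its left or its right child. There are $B^{O(k)}$ types. Suppose that some page has $C_1B^3$ good contacts of the same type. By Lemma~\ref{lem:arch}, two of them form an arch $(e_1,e_2)$. Let $\lambda_1$ and $\lambda_2$ be the shapes of its ends, and assume by symmetry that $\varphi_1\le\varphi_2$.

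Since $0.4k+0.7k>k$, some level is dominated for $(e_1,\lambda_1)$ and matched for $(e_2,\lambda_2)$. Let $e_1'$ and $e_2'$ be leaves of the two siblings that witness this. They satisfy conditions (a) and (b) of Lemma~\ref{lem:forbidden}. For $i=1,2$, the value $|c_i|$ lies between a fifth of the diameter of the ancestor of $e_i$ on this level and the whole diameter. As $e_1$ and $e_2$ have the same type, $c_1$ and $c_2$ have the same sign and agree up to a factor of~$10$. So (c) holds too, which is a contradiction.

Thus every page has at most $B^{O(k)}$ good contacts, and $|E|\le n\cdot B^{O(k)}$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that adjacency graphs of convex-polyhedral surfaces are $\ER$-complete to recognize, and that they have almost linearly many edges if they can be realized on a grid of quasipolynomial size. By Corollary~\ref{cor:bits}, not every realizable graph fits on such a grid. Theorem~\ref{thm:density} therefore does not determine the maximum density in general.

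\begin{question}
Does every convex-polyhedral surface with $n$ polygons have at most $n^{1+o(1)}$ adjacencies? With $B$-bit coordinates, is the number at most $n\cdot B^{O(1)}$?
\end{question}

Our reduction relies on triangles and on vertices of large degree.

\begin{question}
Does recognition remain $\ER$-hard for triangle-free graphs, or for graphs of bounded degree?
\end{question}

\end{document}
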